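\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\diam}{\lozenge}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\LTLI}{$(\diam,\X,I)$}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[MSO on infinite words as a model companion]{A short proof that monadic second order logic on infinite words is a model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monadic second order logic on infinite words is, up to notation, the first-order theory of the Boolean algebra $\Pw$ with the temporal operations `eventually' and `next' and a constant for the initial instant. Ghilardi and van Gool showed that this theory is the model companion of a finitely axiomatized universal theory of temporal algebras.

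We give a short, self-contained proof of their theorem. A walk on the atoms of a finite Boolean algebra embeds any finite part of a temporal algebra into $\Pw$. A finite colouring of words turns any formula into an existential one.

The proof uses no duality theory and no B\"uchi automata. It assumes neither the completeness of linear temporal logic nor B\"uchi's theorem.
\end{abstract}
\maketitle

\section{Introduction}

B\"uchi~\cite{Buc} discovered that, over the natural numbers, every monadic second order formula can be rewritten with a single block of existential set quantifiers. The quantifiers over numbers that follow this block are simple enough to be expressed by temporal operators. Once the Boolean algebra $\Pw$ is equipped with these operators, every first-order formula about it is therefore equivalent to an existential one: its theory $T^*$ is \emph{model complete}. Ghilardi and van Gool~\cite{GvG} made this observation, and also identified the universal part of $T^*$. It is axiomatized by a theory $T$ consisting of a few laws of linear temporal logic (LTL). Together, these facts say that $T^*$ is the \emph{model companion} of $T$.

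The proof in~\cite{GvG}, which is the only one known to us, has two halves. The first reduces quantifier-free formulas to equations and represents the models of $T$ by ordered Stone spaces. It then derives the modal laws (Con) and (Dum) and, following Goldblatt~\cite{Gol}, analyses three relations on a filtration in order to unwind it into $\omega$. The second half translates formulas into the logic S1S, quotes B\"uchi's conversion of S1S into automata, and describes accepting runs by an equation.

In this paper we prove both halves from the definitions. For the first, we construct a Boolean homomorphism from a model of $T$ to $\Pw$ which is an embedding, for all the operations, on a prescribed finite set. The construction combines two known ideas. One is the graph of consistent atoms from Kozen and Parikh's completeness proof for dynamic logic~\cite{KP}. The other is to read a model of LTL off a fair path in a finite graph, as in Gabbay, Pnueli, Shelah and Stavi~\cite{GPSS}; see also~\cite{LP}. Carried out inside the algebra, the argument no longer needs the syntactic apparatus of those proofs: there are no derivations, closure sets or tableaux. The induction axiom is applied once, to a single element which takes care of all eventualities. Since the result is an embedding, inequations need no separate treatment.

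For the second half, we show that the truth of a formula on an infinite word, cut into finite blocks, depends only on a finite colouring of the blocks. This is a reduced form of the composition method~\cite{She,Tho} and of the power set construction for semigroups~\cite{Boj}. It requires no product of colours, no types of infinite words and no idempotents. Negation leaves the colouring unchanged, so there is also no complementation construction, which is the hard step in the translation into automata~\cite{LS,TV}. From that step we keep only B\"uchi's factorization lemma, which we prove and use once. The underlying ideas are thus classical in both halves. Our contribution is to reduce them to a proof of the whole theorem, including the part quoted in~\cite{GvG}, in about three pages.

Section~\ref{sec:statement} gives the definitions and the theorem. Section~\ref{sec:companion} treats universal consequences and Section~\ref{sec:mc} treats model completeness; these two sections are independent. Section~\ref{sec:conclusions} contains some closing remarks and questions.

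\section{Definitions and statement of the theorem}\label{sec:statement}

The following class of algebras was introduced in \cite[Def.~2.1]{GvG}.

\begin{definition}
A \emph{\LTLI-algebra} consists of a Boolean algebra $(A,\vee,\neg,\bot)$, a map $\diam\colon A\to A$ preserving $\vee$ and $\bot$, a Boolean endomorphism $\X$ of $A$, and an element $I\neq\bot$, such that for all $a\in A$:
\begin{enumerate}
\item[(A1)] $\diam a=a\vee\X\diam a$;
\item[(A2)] $\X a\leq a$ implies $\diam a\leq a$;
\item[(A3)] $a\neq\bot$ implies $I\leq\diam a$;
\item[(A4)] $\X I=\bot$.
\end{enumerate}
\end{definition}

In particular, $\diam$ is monotone. We refer to (A2) as the \emph{induction axiom}.

The standard example is the Boolean algebra $\Pw$, where $\diam a$ is the downward closure of $a$, $\X a:=\{n\mid n+1\in a\}$ and $I:=\{0\}$. For $a\subseteq\omega$ we have
\begin{equation}\label{eq:standard}
\X a\subseteq a\iff a\text{ is downward closed},\qquad \X a=\emptyset\iff a\subseteq\{0\}.
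\end{equation}

Let $T$ be the first-order theory of \LTLI-algebras, and let $T^*$ be the set of first-order sentences true in $\Pw$, both in the signature $\{\vee,\neg,\bot,\diam,\X,I\}$.

\begin{theorem}[Ghilardi and van Gool]\label{thm:main}
The theory $T^*$ is the model companion of $T$. That is:
\begin{enumerate}
\item $T$ and $T^*$ have the same universal consequences;
\item every first-order formula is equivalent modulo $T^*$ to an existential formula.
\end{enumerate}
\end{theorem}

Besides elementary logic, we use only two facts about Boolean algebras: finitely generated ones are finite, and proper filters extend to ultrafilters.

\section{$T$ and $T^*$ are companions}\label{sec:companion}

We derive Theorem~\ref{thm:main}(i) from the following local embedding theorem.

\begin{theorem}\label{thm:embedding}
Let $S$ be a finite subset of a \LTLI-algebra $A$. There is a Boolean homomorphism $h\colon A\to\Pw$, injective on $S$, such that $h(I)=\{0\}$ and
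\[ h(\X a)=\X h(a),\qquad h(\diam a)=\diam h(a)\qquad\text{for all }a\in S.\]
\end{theorem}

\begin{proof}
Enlarging $S$, we may assume that it is a finite Boolean subalgebra containing $I$. Let $B$ be the finite Boolean subalgebra of $A$ generated by $S\cup\{\diam a\mid a\in S\}$. For atoms $p,q$ of $B$, call $q$ a \emph{successor} of $p$ if $p\wedge\X q\neq\bot$ in $A$. The join of $\X q$ over all atoms $q$ is $\X\top=\top$, so
\begin{equation}\label{eq:succ}
p\leq\bigvee\{\X q\mid q\text{ is a successor of }p\}.
\end{equation}
In particular, every atom has a successor.

Define a walk $p_0,p_1,\dots$ on the atoms of $B$ as follows. Start at an atom $p_0\leq I$, which exists because $I\neq\bot$. On consecutive visits to an atom, move to its successors in turn, in a fixed cyclic order.\footnote{This rule is known as the Eulerian, or rotor-router, walk~\cite{PDDK}.} Let $r$ be the join of the atoms that are visited infinitely often. Since $B$ is finite, $r\neq\bot$.

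\medskip\noindent
{\bf Claim 1.} $\diam\neg r\leq\neg r$.

\smallskip\noindent
{\it Proof of Claim 1.} If an atom is visited infinitely often, then so are all its successors. Hence $r\leq\X r$ by~\eqref{eq:succ}. Taking complements gives $\X\neg r\leq\neg r$, and (A2) applies.

\medskip
For each $n$, choose an ultrafilter $U_n$ of $A$ containing the non-zero element $p_n\wedge\X p_{n+1}$. Define a Boolean homomorphism $h\colon A\to\Pw$ by
\[ h(a):=\{n\in\omega\mid a\in U_n\}.\]

\noindent
{\bf Claim 2.} For $b\in B$, we have $h(b)=\{n\mid p_n\leq b\}$ and $h(\X b)=\X h(b)$.

\smallskip\noindent
{\it Proof of Claim 2.} The atom $p_n\in U_n$ lies below $b$ or below $\neg b$, which gives the first equality. If $p_{n+1}\leq b$, then $\X b\in U_n$, because $\X p_{n+1}\in U_n$. Otherwise $p_{n+1}\leq\neg b$, and in the same way $\neg\X b=\X\neg b\in U_n$. Thus $n\in h(\X b)$ exactly when $n+1\in h(b)$.

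\medskip\noindent
{\bf Claim 3.} For $a\in S$, we have $h(\diam a)=\diam h(a)$.

\smallskip\noindent
{\it Proof of Claim 3.} Since $\diam a\in B$, axiom (A1) and Claim 2 give
\begin{equation}\label{eq:unfold}
h(\diam a)=h(a)\cup\X h(\diam a).
\end{equation}
So $h(\diam a)$ contains $h(a)$ and is downward closed, whence $\diam h(a)\subseteq h(\diam a)$. Suppose that some $n$ lies in $h(\diam a)\setminus\diam h(a)$. No $m\geq n$ is in $h(a)$, so by \eqref{eq:unfold} and induction every $m\geq n$ is in $h(\diam a)$. By Claim 2, $p_m\leq\diam a\wedge\neg a$ for all $m\geq n$, and therefore $r\leq\diam a\wedge\neg a$. In particular $a\leq\neg r$, and Claim 1 yields
\[ r\leq\diam a\leq\diam\neg r\leq\neg r.\]
This contradicts $r\neq\bot$, and proves the claim.

\medskip
It remains to check the value of $h(I)$ and injectivity. We have $0\in h(I)$ by the choice of $p_0$, and $\X h(I)=h(\X I)=\emptyset$ by Claim 2 and (A4). So $h(I)=\{0\}$. If $a\in S$ and $a\neq\bot$, then (A3) and Claim 3 give $0\in h(\diam a)=\diam h(a)$, so $h(a)\neq\emptyset$. As $S$ is a Boolean subalgebra, $h$ is injective on $S$.
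\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\Pw$ is a model of $T$, we have $T\subseteq T^*$. Conversely, let $\phi(\overline{x})$ be quantifier-free, and suppose that $\forall\overline{x}\,\phi$ does not follow from $T$. Then $\phi$ fails at some tuple $\overline{a}$ in some \LTLI-algebra. Let $S$ consist of the values at $\overline{a}$ of all terms occurring in $\phi$, subterms included, and take $h$ as in Theorem~\ref{thm:embedding}. By induction, $h(t(\overline{a}))=t(h(\overline{a}))$ for each such term $t$. As $h$ is injective on $S$, each equation in $\phi$ has the same truth value at $\overline{a}$ and at $h(\overline{a})$. So $\phi$ fails at $h(\overline{a})$ in $\Pw$, and $\forall\overline{x}\,\phi$ does not follow from $T^*$.
\end{proof}

\section{Every formula is existential modulo $T^*$}\label{sec:mc}

Two formulas are equivalent modulo $T^*$ exactly when they are equivalent in $\Pw$, so from now on we work in this one algebra. There are three steps.
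\begin{enumerate}
\item Reduce to the atomic formulas $x\leq y$ and $x=\X y$ (Lemma~\ref{lem:basic}).
\item Attach to each formula a finite colouring of words (Proposition~\ref{prop:colouring}).
\item Cut an infinite word into blocks which, after the first, all have the same colour (Lemma~\ref{lem:cut}), and describe the cuts and colours by an existential formula (Subsection~\ref{subsec:proof}).
\end{enumerate}

\medskip\noindent
{\bf Notation.} The symbols $\vee$, $\wedge$, $\neg$ always denote operations of the algebra; logical connectives are written in words. Given a finite set $V$ of variables, we use the alphabet $\Sigma:=\mathcal{P}(V)$, and write $\Sigma^+$ for the set of non-empty finite words. We identify an infinite word $w=w_0w_1\cdots$ over $\Sigma$ with the valuation $x\mapsto\{i\mid x\in w_i\}$ of $V$ in $\Pw$, and write $w\models\phi$ if $\phi$ holds under this valuation. A \emph{factorization} of $w$ is a sequence of \emph{blocks} $u_0,u_1,\ldots\in\Sigma^+$ with $w=u_0u_1\cdots$.

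\subsection{From formulas to basic formulas}

Call a formula \emph{basic} if it is built by negation, conjunction and existential quantification from formulas $x\leq y$ and $x=\X y$, where $x$ and $y$ are variables.

\begin{lemma}\label{lem:basic}
Every formula is equivalent in $\Pw$ to a basic formula.
\end{lemma}

\begin{proof}
Nested terms can be removed by naming subterms with quantified variables. So it suffices to define equality and each operation, in first-order logic, from $\leq$ and $\X$. Equality and the Boolean operations are definable from $\leq$. By~\eqref{eq:standard}, $\diam x$ is the least $y$ such that $x\leq y$ and $\X y\leq y$, and $I$ is the greatest $y$ such that $\X y=\bot$.
\end{proof}

\subsection{From basic formulas to colourings}

The next definition asks for a finite summary of a block which can be computed from right to left, and which retains everything that matters to a given formula.

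\begin{definition}
Let $V$ be a finite set of variables containing the free variables of $\phi$. A \emph{colouring for $\phi$ over $V$} is a map $c$ from $\Sigma^+$ to a finite set $C$ such that:
\begin{enumerate}
\item[(C1)] there is a map $\Sigma\times C\to C$, written $(a,k)\mapsto a\cdot k$, with $c(au)=a\cdot c(u)$ for all $a\in\Sigma$ and $u\in\Sigma^+$;
\item[(C2)] if $c(u_i)=c(v_i)$ for all $i\in\omega$, then $u_0u_1\cdots\models\phi\iff v_0v_1\cdots\models\phi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:colouring}
A basic formula has a colouring over every finite set $V$ containing its free variables.
\end{proposition}

\begin{proof}
We use induction on the length of the formula.

(Atomic formulas.) Let $c(u):=(f,E,\ell)$, where $f$ and $\ell$ are the first and last letters of $u$, and $E\subseteq\Sigma^2$ is the set of pairs of consecutive letters of $u$. Then (C1) holds with $a\cdot(f,E,\ell):=(a,E\cup\{(a,f)\},\ell)$. The formula $x\leq y$ says that $x\in w_i$ implies $y\in w_i$ for all $i$. The formula $x=\X y$ says that $x\in w_i$ is equivalent to $y\in w_{i+1}$ for all $i$. Both conditions depend only on the set of pairs $\{(w_i,w_{i+1})\mid i\in\omega\}$. In a factorization of $w$, these are the pairs inside the blocks, together with the pairs formed by the last letter of a block and the first letter of the next. The sequence of colours determines them, which proves (C2).

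(Negation.) A colouring for a formula is also a colouring for its negation.

(Conjunction.) If $c_1$ and $c_2$ are colourings for the two conjuncts, then $u\mapsto(c_1(u),c_2(u))$ is a colouring for the conjunction, with letters acting on each coordinate.

(Quantification.) Consider $\exists y\,\psi$, where we may assume $y\notin V$, and let $c$ be a colouring for $\psi$ over $V\cup\{y\}$, with values in $C$. A \emph{lift} of $u\in\Sigma^+$ is a word obtained from $u$ by adding $y$ to the letters at some set of positions, possibly empty. Put
\[ d(u):=\{c(u')\mid u'\text{ is a lift of }u\}\in\mathcal{P}(C).\]
Then $d$ satisfies (C1), with $a\cdot K:=\{a'\cdot k\mid a'\in\{a,a\cup\{y\}\},\ k\in K\}$. For (C2), suppose that $d(u_i)=d(v_i)$ for all $i$ and that $u_0u_1\cdots\models\exists y\,\psi$. A witness for $y$ gives lifts $u_i'$ of $u_i$ with $u_0'u_1'\cdots\models\psi$. Since $c(u_i')\in d(v_i)$, each $v_i$ has a lift $v_i'$ with $c(v_i')=c(u_i')$. By (C2) for $c$, we get $v_0'v_1'\cdots\models\psi$, so $v_0v_1\cdots\models\exists y\,\psi$. The converse is symmetric.
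\end{proof}

\subsection{From colourings to factorizations}

Let $c$ be a map from $\Sigma^+$ to a finite set $C$. A factorization has \emph{type} $(s,e)\in C^2$ if its blocks have the colours $s,e,e,e,\dots$, in this order. The following consequence of Ramsey's theorem is due to B\"uchi~\cite{Buc}. We prove it directly, by the usual ultrafilter argument for Ramsey's theorem.

\begin{lemma}\label{lem:cut}
Every infinite word $w$ has a factorization of some type $(s,e)$.
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on $\omega$, and let `almost all' refer to it. As $C$ is finite, for each $i$ there is a colour $e_i$ such that $c(w_i\cdots w_{j-1})=e_i$ for almost all $j>i$. Likewise, there is a colour $e$ such that $e_j=e$ for almost all $j$. Choose $i_1>0$ with $e_{i_1}=e$. Given $i_n$ with $e_{i_n}=e$, almost all $j>i_n$ satisfy both $c(w_{i_n}\cdots w_{j-1})=e$ and $e_j=e$; let $i_{n+1}$ be such a $j$. The factorization whose blocks start at $0,i_1,i_2,\dots$ is as required.
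\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{subsec:proof}

Let $\phi$ be a formula and let $V$ be its set of free variables. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:colouring}, there is a colouring $c\colon\Sigma^+\to C$ for $\phi$ over $V$. Let $G\subseteq C^2$ be the set of pairs $(s,e)$ such that some word satisfying $\phi$ has a factorization of type $(s,e)$. For every infinite word $w$,
\begin{equation}\label{eq:good}
w\models\phi\iff w\text{ has a factorization whose type is in }G.
\end{equation}
Here the implication from left to right follows from Lemma~\ref{lem:cut}, and the converse from (C2).

We express the right-hand side with new variables: $z$ for the last positions of the blocks, and $y_m$, for $m\in C$, for the positions from which the rest of the block has colour $m$. For $a\in\Sigma$, the term $[a]:=\bigwedge_{x\in a}x\wedge\bigwedge_{x\in V\setminus a}\neg x$ takes the value $\{i\mid w_i=a\}$ under $w$. For $m\in C$, define the term
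\[ t_m:=\Big(z\wedge\bigvee_{c(a)=m}[a]\Big)\vee\Big(\neg z\wedge\bigvee_{a\cdot k=m}\big([a]\wedge\X y_k\big)\Big),\]
where $a$ ranges over $\Sigma$ and $k$ over $C$. Empty joins are $\bot$ and empty meets are $\top$. Let $\phi'$ be the formula stating that there exist $z$ and $(y_m)_{m\in C}$ such that
\begin{enumerate}
\item[(a)] $\diam z=\top$;
\item[(b)] $y_m=t_m$ for all $m\in C$;
\item[(c)] $I\leq y_s$ and $z\leq\X y_e$ for some $(s,e)\in G$.
\end{enumerate}
Since $C$ and $G$ are finite, $\phi'$ is an existential first-order formula.

\medskip\noindent
{\bf Claim.} The formulas $\phi$ and $\phi'$ are equivalent in $\Pw$.

\begin{proof}
Fix $w$. Condition (a) says that $z$ is infinite. Infinite sets $z$ correspond bijectively to factorizations of $w$, by cutting after each position in $z$. Fix such a $z$. For $i\in\omega$, let $i^*$ be the least element of $z$ with $i^*\geq i$, and put $\gamma(i):=c(w_i\cdots w_{i^*})$. By (C1),
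\[ \gamma(i)=c(w_i)\ \text{ if }i\in z,\qquad \gamma(i)=w_i\cdot\gamma(i+1)\ \text{ if }i\notin z.\]
Given sets $y_m$, write $Y_i:=\{m\mid i\in y_m\}$. Read at each position $i$, condition (b) says that
\[ Y_i=\{c(w_i)\}\ \text{ if }i\in z,\qquad Y_i=\{w_i\cdot k\mid k\in Y_{i+1}\}\ \text{ if }i\notin z.\]
So $Y_i=\{\gamma(i)\}$ is a solution of (b), and by induction on $i^*-i$ it is the only one. For this solution, $I\leq y_s$ means that $\gamma(0)=s$, and $z\leq\X y_e$ means that $\gamma(i+1)=e$ for all $i\in z$. The first block starts at $0$, and the others start at the positions $i+1$ with $i\in z$. Hence (c) says exactly that the factorization given by $z$ has a type in $G$. The claim now follows from~\eqref{eq:good}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and further questions}\label{sec:conclusions}

The proof shows what each axiom of $T$ contributes. Axiom (A1) gives the inclusion $\diam h(a)\subseteq h(\diam a)$, adding (A2) gives the reverse inclusion, (A4) fixes the image of $I$, and (A3) gives injectivity. In the existential formula $\phi'$, the operator $\diam$ occurs only once, to say that a set is infinite. Some of the economy of Section~\ref{sec:mc} comes from the fact that model completeness, unlike decidability, does not require an algorithm for finding the set $G$.

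Related results are known for other structures. Linkhorn obtained model completeness for the monadic theory of finite linear orders from the automata normal form; see \cite[Thm.~2.12]{Lin}. Ghilardi and van Gool~\cite{GvG2} found model companions for temporal logics of infinite trees, using tableaux and tree automata. Both of our arguments depend on time being linear. It would be interesting to know whether a branching version of the walk in Section~\ref{sec:companion} can replace the tableau construction of~\cite{GvG2}.

\end{document}
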